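\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Homoclinic Orbits for the Singularly Perturbed Nonlinear
Schr\"odinger Equation in the Whole Unstable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
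For the focusing cubic Schr\"odinger equation with small diffusion, damping
and forcing, the resonant saddle has a homoclinic orbit for suitable damping
and forcing if and only if $\om>1/2$. No value of $\om$ is excluded, and the
number of unstable modes is arbitrary. The parameter surfaces carrying these
orbits are found in closed form to leading order. Multi-pulse homoclinic
orbits are also constructed. Their parameters become dense in an explicit
open region as the perturbation tends to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the equation
\begin{equation}\label{pnls}
iq_t=q_{xx}+2[|q|^2-\om^2]q+i\e[q_{xx}-\al q+\be]
\end{equation}
for functions $q$ that are even and $2\pi$-periodic in $x$. The constants
$\om,\al,\be$ are positive and $\e>0$ is small. When $\al\om<\be$ there is a
spatially constant saddle $Q_\e$ near the circle $|q|=\om$. Its unstable
nonconstant modes are $\cos kx$, $1\le k<2\om$.

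Orbits homoclinic to $Q_\e$ were found by Li, McLaughlin, Shatah and Wiggins
\cite{LMSW} for one unstable mode, with $\e\pa_x^2$ replaced by a bounded
operator. The diffusive problem was taken up by Zeng \cite{Zen} and by Li
\cite{Li}. The main theorem of \cite{Li}, which has the widest range known to
us, gives a codimension one surface of parameters with homoclinic orbits for
$\om\in(\frac12,\frac32)\setminus S$. Here $S$ is an unspecified finite set,
and the surface is described by integrals whose values are only plotted.
Theorem \ref{main} below goes further in three ways.
\begin{enumerate}
\item Homoclinic orbits exist for \emph{every} $\om>1/2$, and there are none
for $\om\le1/2$. This includes the values $2\om\in\mathbb Z$, at which one
mode is marginal.
\item Each unstable mode $k$ gives its own surfaces. The first is
\[
\al=\frac23\,\frac{(4\om^2-k^2)\sin2p}{2p-\sin2p}+O(\e^{1/3}),
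\qquad \cos p=\frac{k}{2\om}.
\]
No step depends on numerical evaluation.
\item For $2\om\notin\mathbb Z$ there are homoclinic orbits with any number
of pulses, including orbits that excite all the unstable modes in turn. Their
parameters are asymptotically dense in an open region.
\end{enumerate}

The coordinates, the normal form and the scheme of two measurements come from
\cite{LMSW,Li}. We join orbit segments by Lin's method \cite{Lin}. Orbits that
alternate fast pulses with slow drift were constructed in finite dimensions by
Kaper and Kova\v{c}i\v{c} \cite{KK}, and Haller \cite{Hal} obtained
multi-pulse orbits for the equation with bounded dissipation. Perturbation
integrals along the Akhmediev breather also appear in the formal theory of
\cite{CGS,CS}, and squared eigenfunctions on the breather are studied in
\cite{GS}. We do not treat the simultaneous two-mode pulses of \cite{Li}, nor
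the horseshoes obtained under generic assumptions in \cite{Li2}.

Section 2 constructs the orbit segments near the circle $|q|=\om$. Section 3
constructs the pulses and joins the pieces.

We write $\|\ \|$ for the $H^1$ norm, $\av{f}$ for the spatial mean,
$Pf=f-\av f$, and $(f_1,f_2)=\re\av{f_1\bar f_2}$. The operator $\pa^{-1}$ is
the mean-zero antiderivative. The integer $N$ is defined by $N<2\om\le N+1$.
Estimates are uniform for parameters in compact sets on which $\om$ either
lies in $(\frac N2,\frac{N+1}2)$ or equals $\frac{N+1}2$. Holomorphic
extensions are obtained by complexifying the real and imaginary parts of $q$
separately.

\section{Local Theory}

\subsection{Dynamics in the Invariant Plane}

The plane $\Pi$ of constant functions is invariant. On it put
\[
q=\sqrt Ie^{i\theta},\qquad I=\om^2+\se\,j,\qquad
b=\be\sin\theta/\sqrt I,\qquad z=(j,\theta).
\]
Then
\begin{equation}\label{plane}
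\dot z=\se F_\e(z),\qquad
F_\e=\big(2\be\sqrt I\cos\theta-2\al I,\ -2j-\se\,b\big).
\end{equation}
The flow of $F_0$ conserves
\[
\mathcal H=j^2+2\om V(\theta),\qquad V(\theta)=\be\sin\theta-\al\om\theta .
\]
It has a saddle $(0,\theta_*)$, where $\theta_*=\arccos(\al\om/\be)$. This
saddle continues to $Q_\e$, at which
\begin{equation}\label{Q}
2(I-\om^2)=-\e b,\qquad b>0 .
\end{equation}

We regard $\theta$ as a real variable and fix an integer $m\ge0$. Let
$(\hat\theta,\theta_*)$ be the largest interval ending at $\theta_*$ on which
$V<V(\theta_*)$. The curves
\begin{align*}
j_0^u(\theta)&=-\sqrt{2\om[V(\theta_*-2\pi m)-V(\theta)]},&&\theta>\theta_*-2\pi m,\\
j_0^s(\theta)&=-\sqrt{2\om[V(\theta_*)-V(\theta)]},&&\hat\theta<\theta<\theta_*,
\end{align*}
are an unstable branch of $(0,\theta_*-2\pi m)$ and a stable branch of
$(0,\theta_*)$. On compact $\theta$-intervals they continue, analytically in
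$\se$, to branches $j^u_\e$ and $j_\e^s$ of $Q_\e$.

\subsection{Normal Form Transformation}

Near the circle write $q=(\rho+f)e^{i\theta}$, with $\rho>0$ and $\av f=0$.
Let $I=\av{|q|^2}=\rho^2+\av{|f|^2}$, and define $j,b,z$ as before. Then
\eqref{pnls} becomes
\begin{align*}
\dot I&=2\e\big(\be\rho\cos\theta-\al I-\av{|f_x|^2}\big),\\
\dot\theta&=-2\se j-\e\be\rho^{-1}\sin\theta-\av{(f+\bar f)^2}
-\rho^{-1}\av{|f|^2(f+\bar f)},\\
f_t&=L(z)f-2i\sqrt I\,P(f^2+2|f|^2)+O(\|f\|^3),
\end{align*}
where
\[
L(z)f=-if_{xx}-2iI(f+\bar f)+\e(f_{xx}-\al f+ibf).
\]
The following real bilinear map is bounded on mean-zero $H^1$ functions:
\[
\K(f_1,f_2)=P(\pa^{-1}f_1\,\pa^{-1}f_2)+2\pa^{-1}P(f_1\,\pa^{-1}\bar f_2).
\]

\begin{lemma}\label{nf}
For every $\om>0$, the substitution $g=f+\sqrt I\,\K(f,f)$ is an analytic
change of coordinates near the circle. It transforms \eqref{pnls} into
\begin{equation}\label{sys}
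\begin{split}
\dot z&=\se F_\e(z)+\big(O(\se\|g\|^2),\
-\av{(g+\bar g)^2}+O(\e\|g\|^2+\|g\|^3)\big),\\
g_t&=L(z)g+\mathcal C(I,g)+O(\e\|g\|^2).
\end{split}
\end{equation}
All remainders are analytic on $H^1$. The term $\mathcal C=O(\|g\|^3)$ is
independent of $\theta$ and $\e$, and its cubic part preserves trigonometric
polynomials.
\end{lemma}

\begin{proof}
First freeze $I$ and let $f_t=L^0f:=-if_{xx}-2iI(f+\bar f)$. With
$A=\pa^{-1}f$ and $\K=\K(f,f)$, differentiation gives
\begin{align*}
(\pa_t+i\pa_x^2)A^2&=2if^2-4iI(A^2+|A|^2),\\
(\pa_t+i\pa_x^2)(f\bar A)&=\pa_x\big[2i|f|^2+iI(A^2-\bar A^2)\big].
\end{align*}
Also $\K+\bar\K=P(A+\bar A)^2$. Hence
$(\pa_t-L^0)\K=2iP(f^2+2|f|^2)$, which cancels the quadratic term in the
equation for $f$. The diffusion contributes $\e\sqrt I$ times
\begin{equation}\label{comm}
\K(f_{xx},f)+\K(f,f_{xx})-\pa_x^2\K(f,f)=-2P(f^2)-4\pa^{-1}P(f_x\bar f).
\end{equation}
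This is $O(\|f\|^2)$ in $H^1$, because $\|f_x\bar f\|_{L^2}\le C\|f\|^2$. The
terms involving $\dot I$, $\e\al$ and $\e b$ are $O(\e\|f\|^2)$, and all other
terms are of cubic or higher order. The calculation is legitimate since
\eqref{pnls} is parabolic. By uniqueness, solutions of \eqref{sys} conversely
give solutions of \eqref{pnls}.
\end{proof}

\begin{remark}
At $I=\om^2$ this is the transformation of \cite{LMSW}. In \cite{Li} it is
replaced by an $\e$-dependent one, on the ground that $\e\pa_x^2\K$ is
unbounded, and the denominators of the replacement produce the set $S$. But
$\pa_x^2\K$ occurs only in the combination \eqref{comm}, which is bounded.
\end{remark}

\subsection{Orbits Near the Invariant Plane}

From now on $\om>1/2$ unless stated otherwise. On the mode
$(\xi+i\eta)\cos lx$, the operator $L(z)$ has the matrix
\begin{equation}\label{mat}
-\e(\al+l^2)+\begin{pmatrix}0&-(l^2+\e b)\\ l^2-4I+\e b&0\end{pmatrix}.
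\end{equation}
Let $L_0$ be its value at $\e=0$, $I=\om^2$. For $1\le l\le N$ the eigenvalues
of $L_0$ are $\pm\mu_l$, where $\mu_l=l\sqrt{4\om^2-l^2}$. Fix a positive lower
bound $\mu$ for these $\mu_l$. Split
\[
g=u+s+h,\qquad v=s+h,
\]
where $u$ and $s$ are the unstable and stable components for $L_0$, and $h$
contains the modes $l>N$.

The operator $L_0+\e\pa_x^2$ respects this splitting. On $h$ its semigroup is
bounded by $C$ if $2\om\notin\mathbb Z$, and by $C(1+t)$ otherwise. For
bounded $j$, the operators $L(z)-L_0-\e\pa_x^2$ and $\pa_zL$ have norm
$O(\se)$.

\begin{lemma}\label{local}
Suppose that the values of $u$ and $v$ prescribed below have norm at most
$\e^{3/4}$. In {\rm(b)} and {\rm(c)} assume $2\om\notin\mathbb Z$. For small
$\e$, system \eqref{sys} has the following solutions, which depend
continuously on the data and the parameters.
\begin{enumerate}
\item[\rm(a)] Given $\theta_0>\theta_*-2\pi m$ and $u(0)$, there is a solution
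on $t\le0$ tending to $Q_\e$ as $t\to-\infty$, with
\[
z(0)=(j^u_0(\theta_0),\theta_0)+O(\se),\qquad \|v(0)\|\le C\e^{5/4}.
\]
\item[\rm(b)] Given $\ell>0$, $z(0)$, $v(0)$ and $u(\ell/\se)$, there is a
solution on $[0,\ell/\se]$. The point $z(\ell/\se)$ is within $O(\se)$ of the
image of $z(0)$ under the time $\ell$ flow of $F_0$, and
\[
\|u(0)\|\le C\e^{5/4},\qquad \|v(\ell/\se)\|\le C\|v(0)\|+C\e^{5/4}.
\]
\item[\rm(c)] Given $\theta(0)=\theta_0\in(\hat\theta,\theta_*)$ and $v(0)$,
there is a solution on $t\ge0$ tending to $Q_\e$, with
\[
j(0)=j_0^s(\theta_0)+O(\se),\qquad \|u(0)\|\le C\e^{5/4}.
\]
\end{enumerate}
In {\rm(a)} and {\rm(c)} the solutions extend holomorphically, with the same
estimates, to complex $u,v$ and to a complex neighborhood of
$(\al,\be,\theta_0)$ independent of $\e$. For fixed $\e$ they are also real
analytic in $\om$ when $2\om\notin\mathbb Z$.
\end{lemma}

\begin{proof}
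Let $z_0(t)$ solve \eqref{plane} with initial point
$(j_\e^u(\theta_0),\theta_0)$, $z(0)$ or $(j^s_\e(\theta_0),\theta_0)$
respectively, and put $\zeta=z-z_0$. We use supremum norms relative to the
weights $\varrho=e^{\mu t/2}$, $1$ and $e^{-\e t}$ respectively.

As linear part, take the variational equation of \eqref{plane} for $\zeta$,
the operator $L_0+\e\pa_x^2$ for $u$ and $s$, and $L(z_0(t))$ for $h$.
Integrate $u$ from the right end of the time interval, and $s,h$ from the left
end. The operators solving the inhomogeneous linear equations have norms at
most
\begin{equation}\label{green}
C\e^{-1/2}\ \text{ for }\zeta,\qquad C\ \text{ for }u,s,\qquad
C\e^{-1}\ \text{ for }h .
\end{equation}
For $u,s$ this follows from hyperbolicity. For $\zeta,h$ we argue as follows.

In (a), both propagators are $O(e^{\mu(t-t')/4})$, and we integrate from
$-\infty$. In (b), both are bounded by Gronwall's inequality, and we take
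$\zeta(0)=0$.

In (c), the variational equation has an exponential dichotomy on the half line
in the time $\se\,t$, uniformly in $\e$. Its stable line is tangent to $z_0$
and is therefore transverse to the $j$-axis at $t=0$. So there is a unique
bounded solution whose $\theta$-component vanishes at $t=0$, and it obeys
\eqref{green}. By \eqref{mat}, on the modes $l>N$ the semigroup of $L(Q_\e)$
is bounded by $Ce^{-4\e t}$. Moving $\al,\be$ slightly off the real axis
changes $L(Q_\e)$ by a small multiple of $\e$, because of \eqref{Q}. Moreover
\[
\int_0^\infty\|L(z_0(t))-L(Q_\e)\|\,dt\le C .
\]
Thus the propagator of $h$ is bounded by $Ce^{-3\e(t-t')}$, which proves
\eqref{green}.

The remaining terms in the three groups of equations are bounded by constant
multiples of
\[
\se|\zeta|^2+\|g\|^2,\qquad \se\|g\|+\|g\|^3,\qquad
\se|\zeta|\|g\|+\e\|g\|^2+\|g\|^3 .
\]
The resulting integral map is holomorphic on the complex ball
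$|\zeta|\le2\e^{3/4}\varrho$, $\|g\|\le2\e^{2/3}\varrho$. It sends this ball
into $|\zeta|\le C\e^{5/6}\varrho$, $\|g\|\le C\e^{3/4}\varrho$. By Cauchy's
estimate it is a contraction on the ball with half the radii, in the norm
scaled by those radii.

Substituting the fixed point once more gives $|\zeta|\le C\e\varrho$. It then
shows that the integral terms in $u,s,h$ are $O(\e^{5/4}\varrho)$. These are
the stated estimates. The dependence on data and parameters follows from the
uniform contraction principle, after rescaling time to a fixed interval in
(b).
\end{proof}

\subsection{Stable Manifold in the Marginal Case}

Suppose $2\om=K:=N+1$. The mode $\cos Kx$ then forms a Jordan block of $L_0$,
and the proof of Lemma \ref{local}(c) fails. Along the branch $j^s_\e$ this
mode oscillates, with a frequency that falls from order $\e^{1/4}$ to order
$\e^{1/2}$. We control it first by an adiabatic invariant and then by an
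energy.

\begin{lemma}\label{marg}
Let $2\om=N+1$ and $0<\dl\le10^{-3}$. Given
$\theta(0)=\theta_0\in(\hat\theta,\theta_*)$ and $\|v(0)\|\le\e^{1-\dl}$,
system \eqref{sys} has, for small $\e$, a solution on $t\ge0$ tending to
$Q_\e$, with
\[
j(0)-j_\e^s(\theta_0)=O(\se),\qquad \e^{-1}u(0)=O(\e^{1/4}).
\]
As functions of $\varpi=(\al,\be,\theta_0,\e^{\dl-1}v(0))$, these two
quantities have Lipschitz constants $o(1)$.
\end{lemma}

\begin{proof}
Take $z_0$, $\zeta$ and $\varrho=e^{-\e t}$ as in Lemma \ref{local}(c), and
write
\[
g=(\xi+i\eta)\cos Kx+\tilde g,\qquad \tilde g=u+s+h',
\]
where $h'$ contains the modes $l>K$. Put $a_K=\al+K^2\ge4$. The symbol
$\e^{a-}$ stands for a quantity bounded by $C\e^{a-20\dl}$.

\smallskip
\emph{Step 1: the linear equation.}
Let $-\kappa$ be the stable eigenvalue of $F_\e$ at the saddle. Let $\nu(t)$
be the value of $K^2-4I+\e b$ along $z_0$. By \eqref{plane},
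$\nu=2\dot\theta+3\e b$. Along $z_0$ we have
$\dot\theta\asymp\se\,e^{-\kappa\se t}$, and $b$ converges at the same rate to
a positive limit. Hence
\[
\nu\asymp\e+\se\,e^{-\kappa\se t},\qquad
|\dot\nu|\le C\e e^{-\kappa\se t}\le C\se\,\nu,\qquad
|\ddot\nu|\le C\e\nu .
\]
In the variable $Z=\nu^{1/4}\xi+iK\nu^{-1/4}\eta$, the system
$\dot\xi=-K^2\eta-\e a_K\xi$, $\dot\eta=\nu\xi-\e a_K\eta$ becomes
\begin{equation}\label{Z}
\dot Z=(iK\sqrt\nu-\e a_K)Z+r\bar Z,\qquad r=\dot\nu/4\nu .
\end{equation}
We claim that its propagator is bounded by $Ce^{-\e a_K(t-t')}$.

Define $t_1$ by $e^{-\kappa\se t_1}=C_1\se$. For a large constant $C_1$, the
function $\chi=r/(2iK\sqrt\nu)$ satisfies $|\chi|\le1/2$ on $[0,t_1]$. There
$\tilde Z=Z+\chi\bar Z$ obeys
\[
\dot{\tilde Z}=(iK\sqrt\nu-\e a_K)\tilde Z+\dot\chi\bar Z+\chi rZ,
\qquad |\dot\chi|+|\chi r|\le C\e\nu^{-1/2}.
\]
Since $\int_0^{t_1}\e\nu^{-1/2}dt\le C$ and $\int_{t_1}^\infty|r|\,dt\le C$,
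the claim follows from Gronwall's inequality.

\smallskip
\emph{Step 2: a truncated problem.}
For $w=(\zeta,Z,\tilde g)$ set
\[
|w|_t=\varrho^{-1}\max\big\{\e^{-3/4+5\dl}|\zeta|,\
\e^{-7/8+2\dl}|Z|,\ \e^{-1+2\dl}\|\tilde g\|\big\}.
\]
Write $\zeta=(Y/\se,\Theta)$, so that $Y$ is the deviation of $I$ from its
value on $z_0$. If $|w|_t\le2$, then
\begin{equation}\label{box}
|\xi|\le C\e^{5/8-2\dl}\varrho,\qquad |\eta|\le C\e^{1-2\dl}\varrho,\qquad
|Y|\le C\e^{5/4-5\dl}\varrho .
\end{equation}
By \eqref{sys} and \eqref{mat} there are a real constant $c_0$ and a
trigonometric polynomial $H$ in the modes $l>K$ such that
\begin{equation}\label{fine}
\begin{split}
\dot\xi&=-K^2\eta-\e a_K\xi+\e^{15/8-}\varrho,\\
\dot\eta&=(\nu-4Y)\xi+c_0\xi^3-\e a_K\eta+\e^{9/4-}\varrho,\\
h'_t&=L(z_0)h'+\xi^3H+\e^{9/4-}\varrho .
\end{split}
\end{equation}
Here we used that $\mathcal C$ differs from its cubic part at $I=\om^2$,
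$g=\xi\cos Kx$ by
\[
O\big(\se\|g\|^3+\|g\|^4+\|g\|^2(|\eta|+\|\tilde g\|)\big).
\]

Use \eqref{Z} as the linear part for $Z$, and the linear parts of Lemma
\ref{local}(c) for the other components. In the norm $|\ |_t$, the remaining
terms in the equations for $\zeta$, $Z$, $h'$ and $(u,s)$ are bounded
respectively by
\begin{equation}\label{sizes}
C\e^{1/2+\dl},\qquad \e^{3/4-},\qquad \e^{7/8-},\qquad C\se .
\end{equation}
These bounds also hold on the complexified ball of radius $2$. They therefore
bound the Lipschitz constants on the unit ball. Extend these terms to all $w$
by composing them with the radial retraction onto the unit ball.

In the norm $\sup_{t\ge0}e^{-\kappa\se t/2}|w(t)|_t$, the linear solution
operators are $O(\e^{-1/2})$ for $\zeta,Z,h'$ and $O(1)$ for $u,s$. The
truncated integral equations thus define a contraction with constant
$O(\e^\dl)$. Let $w$ be its fixed point. The solution operators for
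$\zeta,u,s$ obey the same bounds without the factor $e^{-\kappa\se t/2}$.
Hence these components have size $O(\e^\dl)$ in $|\ |_t$ for all $t$, and
$\|u(0)\|\le C\e^{3/2-2\dl}$.

\smallskip
\emph{Step 3: the truncation is inactive.}
Initially $|w|_0\le C\e^\dl$, since $\nu(0)\asymp\se$. Consider the maximal
interval starting at $0$ on which $|w|_t\le1$. The true equations hold there.

The operator $L_0$ is invertible on the modes $l>K$. Put
$\tilde h=h'+\xi^3L_0^{-1}H$. Since $\dot\xi=\e^{1-}\varrho$, we get
$\tilde h_t=L(z_0)\tilde h+\e^{9/4-}\varrho$. Therefore
$\|h'\|\le C\e^{1-\dl}\varrho$.

Up to the time $t_2=\e^{-1/2-\dl}$, Step 1 and \eqref{sizes} give
\[
|Z|\le C|Z(0)|+t_2\e^{13/8-}\le C\e^{7/8-\dl}.
\]
For $t\ge t_2$ the orbit $z_0$ is within $\e^{10}$ of $Q_\e$. We may then
replace $\nu$ in \eqref{fine} by its limit $\nu_\infty\asymp\e$. Also
$\eta=\e^{9/8-}\varrho$. Let $\lambda$ be the value of
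$2\be\sqrt I\sin\theta$ at $Q_\e$. As
$\av{(g+\bar g)^2}=2\xi^2+O(\|\tilde g\|^2)$, we have
\begin{equation}\label{YT}
\dot Y=-\e\lambda\Theta+\e^{9/4-}\varrho,\qquad
\dot\Theta=-2Y-2\xi^2+\e^{7/4-}\varrho .
\end{equation}
Without the damping and error terms, the equations for $\xi,\eta,Y,\Theta$ in
\eqref{fine} and \eqref{YT} conserve
\[
\E=\nu_\infty\xi^2+K^2\eta^2-4Y\xi^2+\tfrac12c_0\xi^4-2Y^2+\e\lambda\Theta^2
=\sqrt{\nu_\infty}\,|Z|^2+\e^{5/2-}\varrho^2 .
\]
The derivatives of $\E$ in $\xi,\eta,Y,\Theta$ are $\varrho$ times
$\e^{13/8-}$, $\e^{9/8-}$, $\e^{5/4-}$, $\e^{7/4-}$. Multiplying these by the
corresponding errors gives
\[
\dot\E=-2\e a_K\E+\e^{27/8-}\varrho^2 .
\]
Since $\E(t_2)\le C\e^{9/4-2\dl}$, integration yields
$\E\le C\e^{9/4-2\dl}\varrho^2$. That is, $|Z|\le C\e^{7/8-\dl}\varrho$.

Thus $|w|_t\le C\e^\dl$ on the maximal interval, which must be $[0,\infty)$.
So $w$ solves \eqref{sys}, tends to zero, and has the asserted size at $t=0$.

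\smallskip
\emph{Step 4: dependence on $\varpi$.}
The derivative $\pa_\varpi z_0$ differs from its limit by
$O((1+\se t)e^{-\kappa\se t})$. Using \eqref{Q}, we find
\[
|\pa_\varpi\nu|+\e^{-1/2}|\pa_\varpi\dot\nu|\le C|\ln\e|\,\nu .
\]
Hence the $\varpi$-derivatives of the coefficients in all the linear parts are
$O(\e^{1/4}|\ln\e|)$; the largest is that of $\sqrt\nu$. The
$\varpi$-derivatives of the other terms obey \eqref{sizes} with an extra factor
$|\ln\e|$.

Subtract the equations for two solutions, both of which satisfy $|w|_t\le1$.
In the weighted norm of Step 2 their difference is at most
$C\e^{-1/4}|\ln\e|\,|\Delta\varpi|$. It follows that $\zeta(0)$ has Lipschitz
constant $\e^{1/2-}$. The linear part for $u$ does not depend on $\varpi$, so
by \eqref{sizes} its equation gains a factor $\se$. Thus $u(0)$ has Lipschitz
constant $\e^{5/4-}$.
\end{proof}

\section{Global Theory}

\subsection{Integrable Theory}

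For $1\le k\le N$ define $p=p_k\in(0,\pi/2)$ by $\cos p=k/2\om$. At $\e=0$,
equation \eqref{pnls} has the Akhmediev breather solution \cite{AK}
\begin{equation}\label{AB}
B=B_k=\om\left[-1+2\cos p\,
\frac{\cos p\cosh\tau-i\sin p\sinh\tau}{\cosh\tau+\sin p\cos kx}\right],
\qquad\tau=\mu_kt .
\end{equation}
As $t\to\pm\infty$, $B=\om e^{\mp2ip}+O(e^{-\mu_k|t|})$.

We recall how $B$ is obtained (\cite{SZ}; \cite[Section 3.1]{Li}). The Lax
pair is
\[
\psi_x=i\begin{pmatrix}\lambda&q\\ \bar q&-\lambda\end{pmatrix}\psi,\qquad
\psi_t=i\begin{pmatrix}2\lambda^2-|q|^2+\om^2&2\lambda q-iq_x\\
2\lambda\bar q+i\bar q_x&-2\lambda^2+|q|^2-\om^2\end{pmatrix}\psi .
\]
For $q=\om$ and $\lambda=\lambda_l=i\sqrt{\om^2-l^2/4}$ it has the solutions
\[
\psi_l^\pm=(\om,\ \pm l/2-\lambda_l)^Te^{\pm(ilx-\mu_lt)/2}.
\]
Let $\Gamma(t,x)$ be the orthogonal projection of $\mathbb C^2$ onto a
suitable combination $c_+\psi_k^++c_-\psi_k^-$ with $c_+c_-\ne0$. Then
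\[
G(\lambda)=(\lambda-\lambda_k)\Gamma+(\lambda-\bar\lambda_k)(1-\Gamma)
\]
carries solutions of the Lax pair for $q=\om$ to solutions for $q=B$. The
projection $\Gamma$ is periodic in $x$ and tends to constant projections as
$t\to\pm\infty$.

The linearization of the unperturbed equation at $B$ is
\[
w_t=\LL(t)w:=-i\big[w_{xx}+(4|B|^2-2\om^2)w+2B^2\bar w\big].
\]
It conserves $(iw_1,w_2)$ for any two solutions. Up to constant phases, the
limits $\LL(\pm\infty)$ equal $L_0$ on mean-zero functions, and they are
nilpotent on constants. Let $E_\pm$ be their unstable spectral projections.

Fix $0<\sigma<\mu/4$ and put $\|w\|_\sigma=\sup_te^{-\sigma t}\|w(t)\|$. In this
norm, the Duhamel operators of $\LL(\pm\infty)+\e\pa_x^2$ are bounded uniformly
in small $\e\ge0$, provided the $E_\pm$ part is integrated backward and the
rest forward. Choose $T_1$ so large that $\LL(t)-\LL(\pm\infty)$ is a small
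perturbation for $\pm t\ge T_1$, relative to these bounds.

\begin{lemma}\label{ker}
An even solution of $w_t=\LL(t)w$ on $\mathbb R$ with $\|w\|_\sigma<\infty$ is
a real multiple of $B_t$.
\end{lemma}

\begin{proof}
Drop the evenness condition for the moment. By the choice of $T_1$, a solution
that is $O(e^{\sigma t})$ as $t\to-\infty$ is determined by $E_-w(-T_1)$. Such
solutions therefore form a real space of dimension at most $2N$. Two of them
are $B_t$ and $B_x$.

Direct differentiation shows that $\Psi_1^2+\overline{\Psi_2^2}$ solves the
linearized equation whenever $\Psi$ solves the Lax pair at $q=B$. For
$l\le N$, $l\ne k$, and $c\in\mathbb C$, take $\Psi=\sqrt c\,G(\lambda_l)\psi_l^-$.
The limits of $G(\lambda_l)$ as $t\to\pm\infty$ are constant invertible
matrices. We obtain periodic solutions with
\[
w_{l,c}=e^{\mu_lt}\big(c\,A_\pm e^{-ilx}+\bar c\,A'_\pm e^{ilx}+o(1)\big),
\qquad t\to\pm\infty,
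\]
where $(A_\pm,A'_\pm)\ne(0,0)$.

Different $l$ involve different Fourier modes. Hence every nontrivial sum of
the $w_{l,c}$ grows at least like $e^{\mu t}$ as $t\to+\infty$. Together with
$B_t$ and $B_x$, these solutions span a space of dimension $2N$, which is the
whole space. The bound at $+\infty$ leaves only $B_t$ and $B_x$, and $B_x$ is
odd.
\end{proof}

\begin{remark}
The other unstable modes thus impose no solvability condition. One Melnikov
integral suffices for every $N$.
\end{remark}

\subsection{Evaluation of the Melnikov Integral}

\begin{lemma}\label{mel}
Let $d_k=\frac23(4\om^2-k^2)$. Then
\[
M_k(\gamma):=\int_{-\infty}^\infty\big(iB_t,\ B_{xx}-\al B+\be e^{-i\gamma}\big)\,dt
=2\om\sin2p\,\big[\be\cos\gamma-\om(\al+d_k)\big].
\]
\end{lemma}

\begin{proof}
Abbreviate $c=\cos p$, $s=\sin p$, and let $W$ and $D$ be the numerator and
denominator of the fraction in \eqref{AB}. Then $\im(\bar WW_\tau)=-cs$.
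Differentiating the elementary formulas for $\av{1/D}$ and $\av{\sin^2kx/D}$
with respect to $\cosh\tau$ gives
\[
\av{D^{-2}}=\frac{\cosh\tau}{(\sinh^2\tau+c^2)^{3/2}},\qquad
\av{D^{-4}\sin^2kx}=\frac{\cosh\tau}{2(\sinh^2\tau+c^2)^{5/2}} .
\]
Their integrals over $\tau\in\mathbb R$ are $2/c^2$ and $2/(3c^4)$. Using
$k=2\om c$, we get
\begin{align*}
\int\im\av{\bar B_xB_{xt}}\,dt&=-4\om^2k^2c^3s^3\cdot\frac2{3c^4}
=-2\om^2d_k\sin2p,\\
\int\im\av{\bar BB_t}\,dt&=\om^2\Big(4cs-4c^3s\cdot\frac2{c^2}\Big)
=-2\om^2\sin2p,\\
\int\im\av{e^{i\gamma}B_t}\,dt&=-2\om\sin2p\cos\gamma .
\end{align*}
The integral $M_k$ is the first line, plus $\al$ times the second, minus $\be$
times the third.
\end{proof}

\subsection{Melnikov Analysis}

Put $\phi_0=iB_t(0)/(B_t(0),B_t(0))$. Consider the following linear problem on
$[-T,T]$, with a jump of unknown real size $\Lambda$:
\begin{equation}\label{bvp}
\begin{gathered}
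w_t=\LL(t)w+\e w_{xx}+r\quad(t\ne0),\\
w(0^+)-w(0^-)=\Lambda\phi_0,\qquad (w(0^-),B_t(0))=0,\\
(1-E_-)w(-T)=w_-,\qquad E_+w(T)=w_+ .
\end{gathered}
\end{equation}

\begin{lemma}\label{lin}
For small $\e$ and large $T$, problem \eqref{bvp} has a unique even solution,
and
\[
\|w\|_\sigma+|\Lambda|\le C\mathcal N,\qquad
\mathcal N=\|r\|_\sigma+e^{\sigma T}\|w_-\|+e^{-\sigma T}\|w_+\| .
\]
\end{lemma}

\begin{proof}
Apply the Duhamel bounds successively on $[-T,-T_1]$, $[-T_1,T_1]$ and
$[T_1,T]$, using Gronwall's inequality on the middle interval. This gives
\begin{equation}\label{apri}
\|w\|_\sigma\le C\big(\mathcal N+\|E_-w(-T_1)\|+|\Lambda|\big).
\end{equation}
If the estimate failed, there would be a sequence of solutions with $\e\to0$,
$T\to\infty$, convergent $\om$, $\mathcal N\to0$, and
\[
\|E_-w(-T_1)\|+|\Lambda|=1 .
\]
By \eqref{apri} and the equation, $w$ is bounded in $H^1$ and $w_t$ in $H^{-1}$
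on compact time intervals on either side of $0$. A subsequence therefore
converges in $L^2$, locally uniformly on each side.

The limit satisfies $w_t=\LL w$ for $t\ne0$, the conditions at $t=0$, and
$\|w\|_\sigma<\infty$. It also satisfies the normalization, since $E_-$ has
finite rank. The quantity $(iB_t,w)$ is constant on each half line and
vanishes at $\pm\infty$. Its jump is $\Lambda$, so $\Lambda=0$. By Lemma
\ref{ker}, $w$ is a multiple of $B_t$, and the orthogonality condition forces
$w=0$. This contradicts the normalization.

For existence, solve forward from $-T$. The map
\[
(E_-w(-T),\Lambda)\mapsto\big(E_+w(T),(w(0^-),B_t(0))\big)
\]
is affine between spaces of dimension $N+1$. It is injective by the estimate,
and hence onto.
\end{proof}

\begin{lemma}\label{pulse}
Let $0<\dl\le10^{-3}$, $T=3|\ln\e|/\mu$ and $\e\le R\le\e^{3/4}$. Prescribe
$z=(j,\theta)$ in a bounded set, $\|v\|\le R$ and $\|u\|\le\e$. For small $\e$
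there is a function $q$ on $[-T,T]$ that solves \eqref{pnls}, except for a jump
at $t=0$ proportional to a real number $\Lambda$. It has the coordinates $z,v$
at $t=-T$ and the coordinate $u$ at $t=T$, and
\begin{align*}
\|u(-T)\|+\|v(T)\|&\le\e^{-\dl}R,\\
z(T)&=(j,\theta-4p)+O(\e^{-1/2-\dl}R),\\
\e^{-1}\Lambda&=-M_k(\theta-2p)+O(\e^{-1/2-\dl}R).
\end{align*}
The dependence on data and parameters is as in Lemma \ref{local}{\rm(a)}, with
$z$ in place of $\theta_0$.
\end{lemma}

\begin{proof}
Let $a^2=\om^2+\se j$. Let $B^a$ and $p^a$ denote $B$ and $p$ with $\om$
replaced by $a$. Put
\[
q=e^{i\varphi}(B^a+w),\qquad \varphi=\theta-2p^a-2\se j\,(t+T).
\]
The function $e^{i\varphi}B^a$ solves \eqref{pnls} at $\e=0$. On $[-T,T]$,
$B^a-B$ is $O(\se\,T)$ in every Sobolev norm, and
$\varphi=\gamma+O(\se\,T)$, where $\gamma=\theta-2p$. Thus $w$ must satisfy the
differential equation in \eqref{bvp} with
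\begin{equation}\label{r}
r=\e(B_{xx}-\al B+\be e^{-i\gamma})+O(\e^{3/2}T+\se\,T\|w\|+\|w\|^2).
\end{equation}
Notice that the unbounded term $\e w_{xx}$ stays in the linear part.

At the endpoints, $B^a(\pm T)=ae^{\mp2ip^a}+O(\e^2)$. The differential of the
coordinate map $q\mapsto(I,\theta,g)$ at a point $ae^{i\vartheta}$ is the
isomorphism
\[
e^{i\vartheta}X\mapsto\big(2a\re\av X,\ a^{-1}\im\av X,\ PX\big).
\]
So prescribing the stated coordinates amounts to the boundary conditions of
\eqref{bvp}, with $w_-=e^{2ip}v$ and $w_+=e^{-2ip}u$, up to analytic terms of
size $O(\e^2+\se\|w\|+\|w\|^2)$. We also impose the conditions at $t=0$ in
\eqref{bvp}.

Choose $\sigma=\mu\dl/24$. By Lemma \ref{lin}, the solution operator of
\eqref{bvp} has norm at most $Ce^{2\sigma T}=C\e^{-\dl/4}$ in unweighted
supremum norms. The resulting holomorphic map sends the complex ball
$\|w\|\le2\e^{-\dl/2}R$ into $\|w\|\le C\e^{-\dl/4}R$. As before, it is a
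contraction on the ball of half the radius. Its fixed point gives the first
two estimates and the dependence on parameters.

Finally, for $t\ne0$,
\[
\frac d{dt}(iB_t,w)=(iB_t,r)+\e(iB_{txx},w),
\]
and $(iB_t,w)$ jumps by $\Lambda$ at $t=0$. Integrate over $[-T,T]$, and use
\eqref{r} and $e^{-\mu T}=\e^3$. This gives the third estimate.
\end{proof}

\subsection{The Second Measurement}

Fix integers $n\ge1$, $m\ge0$ and $1\le k_1\le\dots\le k_n\le N$. Define
\begin{equation}\label{alpha}
\al_k=\frac{d_k\sin2p_k}{2p_k-\sin2p_k},\qquad
\al_*=\frac{\sum_id_{k_i}\sin2p_{k_i}}{\pi m+\sum_i(2p_{k_i}-\sin2p_{k_i})} .
\end{equation}
These are positive functions of $\om$. We assume that
\begin{equation}\label{adm}
\be>\om(\al_*+d_{k_1}),\qquad\text{and, if $n\ge2$,}\qquad
\al_*<\min_i\al_{k_i}.
\end{equation}
The second condition holds for all large $m$. If the $k_i$ are equal, it holds
for every $m\ge1$.

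Given $y=(\theta_1,\ell_1,\dots,\ell_{n-1},\al)$, form the following limiting
orbit. Start at $(j_1,\theta_1)$, where $j_1=j_0^u(\theta_1)$. From
$(j_i,\theta_i)$ jump to $(j_i,\theta_i')$, where
$\theta_i'=\theta_i-4p_{k_i}$. If $i<n$, follow $F_0$ for the time $\ell_i$ to
reach $(j_{i+1},\theta_{i+1})$. Set
\[
\Phi_0(y)=\Big(M_{k_1}(\theta_1-2p_{k_1}),\ \dots,\
M_{k_n}(\theta_n-2p_{k_n}),\ j_n-j_0^s(\theta_n')\Big).
\]

\begin{lemma}\label{second}
Under \eqref{adm}, $\Phi_0$ has a nondegenerate zero $y_*$ with $\al=\al_*$,
all $\ell_i>0$, $\theta_1>\theta_*-2\pi m$ and
$\theta_n'\in(\hat\theta,\theta_*)$.
\end{lemma}

\begin{proof}
For $\al$ near $\al_*$ put
\[
\gamma_i=\arccos\frac{\om(\al+d_{k_i})}\be\in(0,\theta_*),\qquad
\theta_i=\gamma_i+2p_{k_i},\qquad \theta_i'=\gamma_i-2p_{k_i}.
\]
By Lemma \ref{mel}, $\gamma_i$ is a simple zero of $M_{k_i}$. The $i$th jump
changes $V$ by
\begin{equation}\label{drop}
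\Delta_i=V(\theta_i')-V(\theta_i)
=2\om(2p_{k_i}-\sin2p_{k_i})(\al-\al_{k_i}).
\end{equation}

We check that these jumps can be made when $\al=\al_*$. The function $V$
decreases on $[-\pi,-\theta_*]$. On $[-\theta_*,\infty)$ it has its unique
maximum at $\theta_*$.

Suppose $m\ge1$. Then every $\Delta_i$ is negative, and
$\theta_1>0>\theta_*-2\pi m$. Suppose instead $m=0$. Then \eqref{adm} forces
$n=1$, so $\Delta_1=0$. If $\theta_1\le\theta_*$, then
$[\theta_1',\theta_1]\subset[-\theta_*,\theta_*]$, where $V$ is strictly
increasing, a contradiction. So $\theta_1>\theta_*$.

In both cases $V(\theta_i')<V(\theta_*)$ and $-\pi<\theta_i'<\theta_*$. Hence
$\theta_i'\in(\hat\theta,\theta_*)$.

By \eqref{alpha}, $2\pi m\al_*\om+\sum_i\Delta_i=0$. After the $i$th jump,
$\mathcal H/2\om$ therefore equals $V(\theta_*)-\sum_{i'>i}\Delta_{i'}$. For
$i<n$ this exceeds the maximum of $V$ on $[\theta_i',\infty)$, so $j$ stays
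negative and $\theta$ increases. Also
$\theta_i'<\gamma_i\le\gamma_{i+1}<\theta_{i+1}$. Thus $\theta_{i+1}$ is reached
transversally at some time $\ell_i>0$.

The first $n$ components of $\Phi_0$ are consequently triangular in
$(\theta_1,\ell_1,\dots,\ell_{n-1})$, with nonzero diagonal. On their zero set,
\[
j_n^2-j_0^s(\theta_n')^2=2\om\Big(2\pi m\al\om+\sum_i\Delta_i\Big).
\]
By \eqref{drop}, the right side is a positive multiple of $\al-\al_*$. Both
$j_n$ and $j_0^s(\theta_n')$ are negative, so the last component has a simple
zero at $\al_*$.
\end{proof}

\subsection{Statement of the Main Theorem}

\begin{theorem}[Main Theorem]\label{main}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $0<\om\le1/2$, then \eqref{pnls} has no orbit homoclinic to
$Q_\e$.
\item[\rm(ii)] Let $\om>1/2$, $1\le k<2\om$ and $m\ge0$. Put
\[
\al_*=\frac23\,\frac{(4\om^2-k^2)\sin2p_k}{2p_k-\sin2p_k+\pi m},\qquad
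\cos p_k=\frac k{2\om},
\]
and let $\be>\om\big(\al_*+\frac23(4\om^2-k^2)\big)$. For every sufficiently
small $\e>0$ there is
\[
\al_\e(\be,\om)=\al_*+O(\e^{1/3})
\]
such that \eqref{pnls} with $\al=\al_\e$ has an orbit homoclinic to $Q_\e$,
with one pulse of shape $B_k$.

On each compact rectangle of such $(\be,\om)$ with $2\om\notin\mathbb Z$, the
smallness of $\e$ is uniform and $\al_\e$ is real analytic. Its graph is thus a
codimension one surface. For $2\om\in\mathbb Z$, the smallness is uniform and
$\al_\e$ is Lipschitz on each compact interval of such $\be$.
\item[\rm(iii)] Let $\om>1/2$ and $2\om\notin\mathbb Z$. Let
$m,k_1,\dots,k_n,\be$ satisfy \eqref{adm}, with $\al_*$ given by
\eqref{alpha}. For every sufficiently small $\e>0$ there is
$\al=\al_*+O(\e^{1/3})$ for which \eqref{pnls} has an orbit homoclinic to
$Q_\e$ with $n$ successive pulses, of shapes $B_{k_1},\dots,B_{k_n}$.
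\end{enumerate}
A pulse of shape $B_k$ is a time interval of length $6|\ln\e|/\mu$ on which the
orbit is $O(\e^{1/3})$-close in $H^1$ to $B_k$, up to a constant phase and a
time shift. Outside its pulses, the orbit is $O(\se)$-close to the circle
$|q|=\om$ in $\Pi$.
\end{theorem}

\begin{proof}
(i) By \eqref{Q}, at $Q_\e$ we have
\[
l^2-4I+\e b=l^2-4\om^2+3\e b>0\qquad(l\ge1).
\]
By \eqref{mat}, the semigroup of $L(Q_\e)$ decays exponentially. An orbit
tending to $Q_\e$ as $t\to-\infty$ satisfies
$\|g_t-L(Q_\e)g\|=o(1)\|g\|$. Duhamel's formula from $-\infty$ then gives
$g=0$, so the orbit lies in $\Pi$. In Cartesian coordinates the vector field on
$\Pi$ has divergence $-2\e\al$. A homoclinic loop would enclose an invariant
region of positive finite area, which is impossible.

\smallskip
\emph{Existence in} (ii) \emph{and} (iii). Part (ii) is the case $n=1$. Take
$\dl=10^{-3}/n$. The unknowns are $y$ near $y_*$ and
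\[
U=(\e^{-3/4}u_i^-,\ \e^{-1}u_i^+)_{i\le n},
\]
each entry of $U$ lying in the unit ball. The vectors $u_i^-$ and $u_i^+$ are
the intended unstable coordinates at the beginning and end of the $i$th pulse.
We build the segments in order.
\begin{enumerate}
\item Apply Lemma \ref{local}(a) with $\theta_1$ and $u_1^-$.
\item Apply Lemma \ref{pulse} with $k=k_i$, with the final values $z,v$ of the
preceding segment, and with $u_i^+$. Call the jump $\Lambda_i$.
\item If $i<n$, apply Lemma \ref{local}(b) with the final values $z,v$ of that
pulse, with $\ell_i$, and with $u_{i+1}^-$. Then return to step 2 for the next
pulse.
\item After the last pulse, apply Lemma \ref{local}(c) with its final values
$\theta,v$. If $2\om\in\mathbb Z$, use Lemma \ref{marg} instead.
\end{enumerate}
By induction, the $i$th pulse may be constructed with $R=\e^{1-2(i-1)\dl}$. So
the hypotheses of all the lemmas are met.

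Each of the vectors $u_i^\pm$ is prescribed for one segment, while the
adjacent segment produces its own value at the common endpoint. Let
$\tilde U(y,U)$ be the list of these produced values, scaled like $U$. Let
$\Phi(y,U)$ consist of the numbers $-\Lambda_i/\e$ and the difference between
the two values of $j$ at the last junction. Both maps are continuous, and the
lemmas give
\begin{equation}\label{match}
\tilde U=O(\e^{1/5}),\qquad \Phi=\Phi_0(y)+O(\e^{2/5}).
\end{equation}
By Lemma \ref{second}, the map
\begin{equation}\label{fix}
(y,U)\mapsto\big(y-D\Phi_0(y_*)^{-1}\Phi,\ \tilde U\big)
\end{equation}
sends the product of $\{|y-y_*|\le\e^{1/3}\}$ and the unit balls into itself.
Brouwer's theorem provides a fixed point. At this point all jumps vanish and
all coordinates agree at every junction. The segments therefore form a single
solution, which tends to $Q_\e$ as $t\to\pm\infty$ and has the stated shape.

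\smallskip
\emph{Regularity in} (ii). Let $n=1$ and $2\om\notin\mathbb Z$. Only Lemmas
\ref{local}(a), \ref{pulse} and \ref{local}(c) are used. Hence $\tilde U$ and
$\Phi$ are holomorphic in $(y,U,\be)$ and satisfy \eqref{match} on a complex
neighborhood independent of $\e$. By Cauchy's estimate, the errors in
\eqref{match} have derivatives $o(1)$ on a smaller neighborhood.

So \eqref{fix} is a contraction on a fixed small ball about $(y_*,0)$, and its
fixed point there is unique. For fixed $\e$ the map is real analytic in
$(\be,\om)$ as well. The implicit function theorem shows that $\al_\e$ is real
analytic.

If $2\om\in\mathbb Z$, the same Cauchy estimates apply to the first two
segments. In particular, the argument $\varpi$ of Lemma \ref{marg} is a
uniformly Lipschitz function of $(y,U,\be)$. That lemma and the analytic
dependence of $j^s_\e$ on $\se$ show that the errors in \eqref{match} have
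Lipschitz constants $o(1)$. Again \eqref{fix} is a contraction, and its fixed
point is Lipschitz in $\be$.
\end{proof}

\begin{corollary}
Suppose that $2\om\notin\mathbb Z$, $1\le k<2\om$, and
\[
0<\al\le\al_k(\om),\qquad \be>\om(\al+d_k).
\]
Then there are numbers $\al(\e)\to\al$ such that, for every sufficiently small
$\e$, equation \eqref{pnls} with parameters $(\al(\e),\be,\om)$ has an orbit
homoclinic to $Q_\e$.
\end{corollary}

\begin{proof}
Take all $k_i=k$ and $m\ge1$ in Theorem \ref{main}(iii). Then
\[
\al_*=\frac{d_k\sin2p_k}{2p_k-\sin2p_k+\pi m/n},
\]
and these values are dense in $(0,\al_k]$. Those close to $\al$ satisfy
\eqref{adm}. Choose a sequence of them converging to $\al$, and let its index
tend to infinity sufficiently slowly as $\e\to0$.
\end{proof}

\end{document}
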